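\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,bm,geometry,enumitem,hyperref}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclarePairedDelimiter{\en}{\interleave}{\interleave}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\newcommand{\dv}{\operatorname{\mathbf{div}}}
\newcommand{\D}{\mathcal D}
\newcommand{\Cs}{C_{\mathrm{sol}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Pp}{\Pi^{\perp}}
\newcommand{\E}{\bm E}
\newcommand{\vu}{\bm u}
\newcommand{\vv}{\bm v}
\newcommand{\vw}{\bm w}
\newcommand{\vf}{\bm f}
\newcommand{\vb}{\bm\beta}
\newcommand{\vy}{\bm y}
\newcommand{\vq}{\bm q}
\newcommand{\vd}{\bm d}
\newcommand{\vn}{\bm n}
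\newcommand{\vm}{\bm m}
\newcommand{\fp}{\mathfrak p}

\begin{document}
\title[Removing the pollution error of the CIP-EEM]{Removing the Pollution Error of the Linear CIP Edge Element Method on Unstructured Meshes for Maxwell Problems with Large Wave Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the linear continuous interior penalty edge element method (CIP-EEM) for Maxwell scattering problems truncated by a perfectly matched layer. Its known error bounds contain the same pollution term $\kappa^3h^2$ as those of the method without penalty. We prove that the penalty parameters can remove this term on unstructured meshes. On every shape-regular, quasi-uniform tetrahedral mesh with $\kappa h\log\kappa$ sufficiently small, there is a choice of one scalar per face, independent of the source, for which the method is stable and the energy error is $O(\kappa h)$. Thus $O(\kappa^3\log^3\kappa)$ unknowns suffice, in place of $O(\kappa^{9/2})$. The general theorem allows heterogeneous media, Lipschitz conductors and trapping, and it also holds for the linear CIP-FEM for the three-dimensional Helmholtz equation. The parameters constructed are of both signs and are bounded by a power of $h^{-1}$.
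\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the numerical solution of the Maxwell scattering problem
\begin{equation}\label{scat}
\curl\curl\E-\kappa^2\E=\vf\quad\text{in }\mathbb R^3,\qquad
\lim_{r\to\infty}\int_{|x|=r}\Big|\curl\E\times\frac{x}{r}-\mathbf i\kappa\E\Big|^2=0,
\end{equation}
when the wavenumber $\kappa$ is large. Truncation by a perfectly matched layer (PML) leads to
\begin{equation}\label{pml}
\curl(\mathbb A\curl\hat\E)-\kappa^2\mathbb M\hat\E=\vf\quad\text{in }\D,\qquad
\hat\E\times\bm\nu=\bm 0\quad\text{on }\partial\D,
\end{equation}
on a bounded domain $\D$, with complex symmetric matrices $\mathbb A$ and $\mathbb M$. Penetrable and perfectly conducting scatterers give problems of the same form. The continuous interior penalty edge element method (CIP-EEM) adds to the linear edge element method (EEM) the term
\begin{equation}\label{J}
J(\vu,\vv)=\sum_F\gamma_Fh_F\int_F\llbracket\curl\vu\rrbracket\cdot\llbracket\curl\overline\vv\rrbracket,
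\end{equation}
with one number $\gamma_F$ for each interior face $F$. Our aim is to find out how much of the pollution error can be removed by choosing these numbers when the mesh has no structure.

The continuous problem is now well understood. Shi, Li, and Wu \cite{SLW} proved that the inf-sup constant of the spherical PML problem with constant absorption is of order $\kappa^{-1}$. Shi and Wu \cite{SW} extended this to nondecreasing absorption, Li and Wang \cite{LW} treated Cartesian layers, and Oltman, Spence, Wunsch, and Zou \cite{OSWZ} included nontrapping conductors. For the discrete problem, the best available estimate for linear elements and divergence-free sources is
\begin{equation}\label{old}
\en{\hat\E-\E_h}\lesssim(\kappa h+\kappa^3h^2)\|\vf\|\qquad\text{if $\kappa^3h^2$ is sufficiently small},
\end{equation}
where $\en{\cdot}$ is the energy norm; see \cite{SLW,LW}, and also \cite{LuWu} for impedance boundary conditions and \cite{CGS} for the EEM of any fixed order. The term $\kappa^3h^2$ is the pollution error. Keeping it bounded takes $O(\kappa^{9/2})$ unknowns, although $O(\kappa^3)$ unknowns resolve the wave.

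The CIP method goes back to Douglas and Dupont \cite{DD}. It is used for wave problems because tuned parameters reduce the pollution error in computations \cite{Wu,LWX,LuWu,SLW}. Yet \eqref{old} is the same with and without the penalty. For the Helmholtz equation, Burman, Wu, and Zhu \cite{BWZ} proved that a suitable parameter eliminates the pollution in one dimension. Zhou and Wu \cite{ZW} showed by dispersion analysis that two orders of the phase error can be gained on Cartesian meshes, and Li, Li, and Yang \cite{LLY} optimized the parameters numerically on unstructured meshes. To our knowledge, no published error estimate shows any improvement in the order of the pollution error of a CIP method on unstructured meshes. In the negative direction, Babu\v ska and Sauter \cite{BS} proved that no translation-invariant nine-point scheme is free of pollution in two dimensions. The established remedies change the approximation space. They let the polynomial degree \cite{MS}, or the support of the basis functions \cite{Pet,CSTW}, grow like $\log\kappa$.

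We keep the space, the stencil and the load vector of the CIP-EEM, and vary only the $\gamma_F$. For spherical PML truncations of \eqref{scat} with Lipschitz nondecreasing absorption, and for Cartesian ones with moderate Lipschitz absorption, we prove that every shape-regular quasi-uniform mesh admits parameters for which
\begin{equation}\label{new}
\en{\hat\E-\E_h}\lesssim\kappa h\|\vf\|\qquad\text{if $\kappa h\log\kappa$ is sufficiently small}.
\end{equation}
For the general problem \eqref{pml}, with inf-sup constant $\Cs^{-1}$, the usual condition that $\Cs(\kappa h)^2$ be small is replaced by the condition that $\kappa h\log\Cs$ be small; see Theorem~\ref{main}.

There are two difficulties. First, an unstructured mesh has no dispersion relation, and it scatters waves in all directions. We replace dispersion analysis by an operator identity. After the addition of a small form in $O(\kappa^3)$ local averages of the curl, the discrete Maxwell operator becomes exactly congruent to the continuous one. The matrix of this form decays exponentially, so it can be cut off at a distance of $O(\log\kappa)$ wavelengths. This range is familiar from the subscale correction of Peterseim \cite{Pet}, and the decay is proved with the weights of Combes and Thomas \cite{CT}.

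Second, the correction is nonlocal and anisotropic, whereas \eqref{J} is local and has scalar coefficients. We use large parameters to make the curl constant on small clusters of elements. Since the curl is divergence-free, a thin gap between two clusters acts as a spring in a prescribed direction, whatever the mesh. A network of such springs then reproduces the correction. The idea of producing nonlocal energies from stiff local networks is taken from Camar-Eddine and Seppecher \cite{CS} and Milton and Seppecher \cite{MiS}.

The result is an existence theorem. The parameters depend on $\kappa$, the mesh and the coefficients. They are large and of both signs, and they act in the PML as well as in the physical domain. We give no efficient algorithm for computing them, and we do not know whether the logarithm in \eqref{new} is necessary.

The paper proceeds as follows. Section~\ref{sec:pre} fixes the setting, and Section~\ref{sec:main} states the main results. Section~\ref{sec:coarse} introduces the local averages. Section~\ref{sec:net} shows that face penalties reproduce every banded form in these averages. Section~\ref{sec:proof} proves the main theorem, and Section~\ref{sec:helm} treats the Helmholtz equation. A geometric lemma is proved in the appendix.

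\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
Let $\D\subset\mathbb R^3$ be a bounded Lipschitz domain and $\kappa\geq1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\bm L^2(\D)$, and $\|\cdot\|_G$ for the $\bm L^2$ norm on a subset $G$. We set $V:=\bm H_0(\curl,\D)$ and
\[
\en{\vv}^2:=\|\curl\vv\|^2+\kappa^2\|\vv\|^2,\qquad
\|\vf\|_{\mathrm{div}}:=\|\vf\|+\kappa^{-1}\|\dv\vf\|.
\]
The constants in $\lesssim$, $\eqsim$ and $O(\cdot)$ depend only on $\D$ and on the constants in Assumptions~\ref{as:coef} and~\ref{as:mesh}. A set of elements is \emph{face-connected} if any two of its members are joined by a chain in the set in which consecutive elements share a face.

\subsection{The truncated PML problem}
The weak form of \eqref{pml} is to find $\hat\E\in V$ with
\[
a(\hat\E,\vv):=(\mathbb A\curl\hat\E,\curl\vv)-\kappa^2(\mathbb M\hat\E,\vv)=(\vf,\vv)\qquad\forall\,\vv\in V.
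\]
We assume that it is well posed, and let $\Cs\geq2$ be a number, depending on $\kappa$, such that
\[
\inf_{\vu\in V}\sup_{\vv\in V}\frac{|a(\vu,\vv)|}{\en{\vu}\,\en{\vv}}\geq\Cs^{-1}.
\]

\begin{assumption}\label{as:coef}
The matrices $\mathbb A,\mathbb M\in L^\infty(\D;\mathbb C^{3\times3})$ are symmetric with uniformly positive definite real parts. For some $s\in(0,1]$ and all $\vw\in V$,
\begin{align*}
\kappa^{-s}\|\vw\|_{\bm H^s(\D)}&\lesssim\|\vw\|+\kappa^{-1}\|\curl\vw\|+\kappa^{-1}\|\dv(\mathbb M\vw)\|,\\
\kappa^{-s}\|\curl\vw\|_{\bm H^s(\D)}&\lesssim\|\curl\vw\|+\kappa^{-1}\|\curl(\mathbb A\curl\vw)\|,
\end{align*}
whenever the right-hand sides are finite.
\end{assumption}

\begin{remark}\label{rem:reg}
These are static regularity estimates. A regular decomposition reduces them to the $H^{1+s}$ shift for the scalar Dirichlet problem with coefficient $\mathbb M$ and the Neumann problem with coefficient $\mathbb A^{-1}$; cf.\ \cite{BGL,CCM}. They therefore hold with $s=1$ for Lipschitz coefficients on a smooth domain and, by reflection, for diagonal Lipschitz coefficients on a box. If the coefficients are piecewise smooth and the boundary and interfaces are smooth, the fields are piecewise $\bm H^1$ \cite{MW}, and interpolation gives every $s<1/2$. For piecewise smooth coefficients on Lipschitz domains, the perturbation argument of \cite{BGL} gives some $s>0$.
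\end{remark}

\subsection{Mesh setting and CIP-EEM}
Let $\mathcal T_h$ be a tetrahedral mesh of $\D$ with maximal element diameter $h$. Let $V_h\subset V$ be the lowest-order N\'ed\'elec space of either the first or the second type.

\begin{assumption}\label{as:mesh}
The mesh is conforming, shape-regular and quasi-uniform. Only elements touching $\partial\D$ may be curved. There is a projection $\pi_h$ of $V$ onto $V_h$ with
\begin{equation}\label{pih}
\|\vw-\pi_h\vw\|\lesssim h^s\|\vw\|_{\bm H^s(\D)},\qquad
\|\curl(\vw-\pi_h\vw)\|\lesssim h^s\|\curl\vw\|_{\bm H^s(\D)}.
\end{equation}
\end{assumption}

On a polyhedron with straight elements and for $s\neq1/2$, the smoothed commuting projection satisfies \eqref{pih}; see \cite[Chapters~22--23]{EG}. It is carried over to the usual curved meshes of smooth domains by the Piola transform. The mesh need not resolve the interfaces of $\mathbb A$ and $\mathbb M$.

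For an interior face $F=\partial K^+\cap\partial K^-$, let $h_F$ be its diameter and $\llbracket\vv\rrbracket:=\vv|_{K^+}\times\bm\nu^++\vv|_{K^-}\times\bm\nu^-$. With $J$ as in \eqref{J}, the CIP-EEM seeks $\E_h\in V_h$ such that
\begin{equation}\label{cip}
a_\gamma(\E_h,\vv_h):=a(\E_h,\vv_h)+J(\E_h,\vv_h)=(\vf,\vv_h)\qquad\forall\,\vv_h\in V_h.
\end{equation}
On straight elements, $\curl\vv_h$ is piecewise constant with continuous normal component. Hence $J$ penalizes its full jump.

\section{Main results and scaled formulation}\label{sec:main}
\subsection{Stability and error estimates}
The proof of the following theorem is completed in Section~\ref{sec:proof}.

\begin{thm}\label{main}
Let Assumptions~\ref{as:coef} and~\ref{as:mesh} hold. There are constants $c_0,A>0$, independent of $\kappa$, $h$ and $\Cs$, with the following property. If
\begin{equation}\label{cond}
(\kappa h+\kappa^{-1})\log\Cs\leq c_0,
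\end{equation}
then there are numbers $\gamma_F\in\mathbb C$ with $|\gamma_F|\leq(\Cs/h)^A$ such that
\begin{equation}\label{infsup}
\inf_{\vu_h\in V_h}\sup_{\vv_h\in V_h}\frac{|a_\gamma(\vu_h,\vv_h)|}{\en{\vu_h}\,\en{\vv_h}}\gtrsim\Cs^{-1}
\end{equation}
and, for every $\vf\in\bm H(\dv,\D)$, the solution of \eqref{cip} satisfies
\begin{equation}\label{err}
\en{\hat\E-\E_h}\lesssim(\kappa h)^s\en{\hat\E}+\big((\kappa h)^s+\Cs(\kappa h)^{2s}\big)\kappa^{-1}\|\vf\|_{\mathrm{div}}.
\end{equation}
If $\mathbb A$ and $\mathbb M$ are real, the $\gamma_F$ are real.
\end{thm}

The pollution term of the EEM is $\Cs(\kappa h)^{2s}\en{\hat\E}$, and it is absent from \eqref{err}. The last term in \eqref{err} involves only the data. It equals $(\kappa h)^{2s}$ times the a priori bound $\Cs\kappa^{-1}\|\vf\|_{\mathrm{div}}$ for $\en{\hat\E}$. Whenever $\Cs$ grows at most polynomially in $\kappa$, condition \eqref{cond} holds for large $\kappa$ and small $\kappa h\log\kappa$.

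\begin{coro}\label{cor}
Let \eqref{pml} be one of the following truncations of \eqref{scat}.
\begin{enumerate}[label=(\roman*)]
\item The spherical PML on a ball, with radial stretching factor $1+\mathbf i\sigma$, where $\sigma\not\equiv0$ is Lipschitz, nondecreasing, and zero in the physical domain.
\item The Cartesian PML on a box, with stretching factors $1+\mathbf i\sigma_j$, where each $\sigma_j$ is Lipschitz, zero in the physical interval, positive outside it, and $\max\sigma_j<1$.
\end{enumerate}
Let Assumption~\ref{as:mesh} hold with $s=1$. If $\kappa$ is sufficiently large and $\kappa h\log\kappa$ is sufficiently small, then there are parameters $\gamma_F$, bounded by a fixed power of $h^{-1}$, such that
\[
\en{\E_h}\lesssim\|\vf\|,\qquad\en{\hat\E-\E_h}\lesssim\kappa h\|\vf\|_{\mathrm{div}}\qquad\forall\,\vf\in\bm H(\dv,\D).
\]
For the piecewise constant absorption of \cite{SLW}, the same holds with any fixed $s<1/2$ and with $(\kappa h)^s$ in place of $\kappa h$ in the error bound.
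\end{coro}

\begin{proof}
The real parts of the coefficients are positive definite. This is \cite[Lemma~2.1]{SW} for spherical layers. In case (ii) the coefficients are diagonal, and the arguments of their entries are at most $2\arctan(\max_j\max\sigma_j)<\pi/2$ in modulus. Remark~\ref{rem:reg} gives the rest of Assumption~\ref{as:coef}. The inf-sup constant is of order $\kappa^{-1}$, by \cite[Corollary~2.5]{SW} for spherical layers and \cite[Theorem~2.2]{LW} for Cartesian ones. Now apply Theorem~\ref{main} with $\Cs\eqsim\kappa$ and $\en{\hat\E}\lesssim\|\vf\|$.
\end{proof}

\subsection{Scaling and a regularity splitting}
From now on we replace $x$ by $\kappa x$ and $\vf$ by $\kappa^{-2}\vf$. This does not change the $\gamma_F$. The wavenumber becomes $1$, the domain becomes $\D_\kappa:=\kappa\D$, and the mesh size becomes $\hbar:=\kappa h$. We put
\[
\delta:=\hbar^s,\qquad\|\vv\|_V^2:=\|\curl\vv\|^2+\|\vv\|^2,\qquad
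\|\vv\|_\reg:=\|\vv\|_V+|\vv|_{\bm H^s(\D_\kappa)}+|\curl\vv|_{\bm H^s(\D_\kappa)},
\]
with the Slobodeckij seminorm if $s<1$. In these variables, Assumption~\ref{as:coef} and the definition of $\|\cdot\|_{\mathrm{div}}$ hold with $\kappa=1$, and \eqref{pih} holds with $\delta$ in place of $h^s$. By \eqref{cond}, we may take $\hbar$ and $\kappa^{-1}$ as small as we need.

All spaces below are invariant under complex conjugation. We therefore drop the conjugation and regard $a$ and $J$ as \emph{symmetric bilinear} forms. We write $\langle\cdot,\cdot\rangle$ for the bilinear duality and $L^T$ for the transpose of an operator $L$. The \emph{solution operator} of a form on a subspace $U\subset V$ is the map $V'\to U$ that solves the variational problem on $U$.

Let $M\vu:=\mathbb M\vu$ and $b(\vu,\vv):=a(\vu,\vv)+2\langle M\vu,\vv\rangle$, so that $\Re\,b(\vv,\overline\vv)\gtrsim\|\vv\|_V^2$. Let $P$ and $P_+=P+2M$ be the operators $V\to V'$ of $a$ and $b$. Then $\|P^{-1}\|\leq\Cs$ and $\|P_+^{-1}\|\lesssim1$. Define
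\[
T:=P_+^{-1}M,\qquad\mathcal G:=(I-2T)P_+^{-1},\qquad\mathcal K:=4T(I-T).
\]

\begin{lemma}\label{lem:split}
We have $I=\mathcal GP+\mathcal K$ on $V$, and
\[
\|P_+^{-1}\vf\|_\reg+\|\mathcal G\vf\|_\reg\lesssim\|\vf\|_{\mathrm{div}},\qquad\|\mathcal K\vu\|_\reg\lesssim\|\vu\|_V.
\]
\end{lemma}

\begin{proof}
The identity follows from $P_+^{-1}P=I-2T$. The field $\vw=P_+^{-1}\vf$ satisfies $\curl(\mathbb A\curl\vw)=\vf-M\vw$ and $\dv(M\vw)=\dv\vf$. Hence Assumption~\ref{as:coef} gives $\|\vw\|_\reg\lesssim\|\vf\|_{\mathrm{div}}$. Applying this bound to the source $M\vw$ gives the bound for $\mathcal G$. Applying it to the divergence-free source $M(I-T)\vu$ gives the bound for $\mathcal K$.
\end{proof}

\section{Coarse functionals}\label{sec:coarse}
\subsection{Definition and observability}
Let $\eta>0$ be small; in Section~\ref{sec:net} it becomes a fixed multiple of $\hbar$. The constants of the present section do not depend on $\eta$. We call the points of $\eta\mathbb Z^3$ \emph{sites}. Two sites are \emph{adjacent} if $|z-z'|_\infty=\eta$. For a site $z$, let $\vy_z(\vv)\in\mathbb C^3$ be the mean of $\curl\vv$ over the ball $B(z,\eta/8)$.

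Since $\D$ is Lipschitz, there are $r_0>0$ and a fixed number of uniformly bi-Lipschitz charts $\Psi_\nu:(0,\kappa)^3\to O_\nu\subset\D_\kappa$ such that each set $\D_\kappa\cap B(x,r_0\kappa)$ with $x\in\D_\kappa$ lies in some $O_\nu$. Divide $(0,\kappa)^3$ into cubes of side $\rho\geq1$, and these into cubes of side $H\leq1$. Their images under the charts are called \emph{blocks} and \emph{cells}. The numbers $\rho$ and $H$ are fixed in Lemma~\ref{lem:obs}, up to a factor $2$ that makes the division possible. Choose a reference cell $Q_0$ in each block.

For a cell $Q$, let $Q'\subset Q$ be the image of the concentric cube of side $H/2$. Let $\vm_Q(\vv)$ be the average of $\vy_z(\vv)$ over the sites in $Q'$. When $\eta/H$ is small, there are $\eqsim(H/\eta)^3$ such sites, and their balls lie in $Q$. Thus, uniformly in $H$ and $\rho$,
\begin{equation}\label{mQ}
H^3|\vm_Q(\vv)-\bm c|^2\lesssim\|\curl\vv-\bm c\|_Q^2\qquad\forall\,\bm c\in\mathbb C^3.
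\end{equation}
Let $\mathcal I$ be the set of pairs $\alpha=(Q,j)$ with $j\in\{1,2,3\}$. Define
\[
\lambda_\alpha(\vv):=\bm e_j\cdot\big(\vm_Q(\vv)-\vm_{Q_0}(\vv)\big),\qquad\lambda:=(\lambda_\alpha)_{\alpha\in\mathcal I}:V\to\mathbb C^{\mathcal I},
\]
where $Q_0$ is the reference cell of the block of $Q$. Fix a point $x_\alpha\in Q'$. We give $\mathbb C^{\mathcal I}$ the Euclidean norm.

\begin{lemma}\label{lem:obs}
The numbers $H$ and $\rho$ can be fixed so that, for all sufficiently small $\eta$,
\[
\|\vu\|_V\lesssim\|P\vu\|_{V'}+|\lambda\mathcal K\vu|\qquad\forall\,\vu\in V.
\]
\end{lemma}

\begin{proof}
In this proof the constants are independent of $H$ and $\rho$. Put $\vw=\mathcal K\vu$, $\vb=\curl\vw$ and $\vm_Q=\vm_Q(\vw)$. By \eqref{mQ} and the Poincar\'e inequality, $\|\vb-\vm_Q\|_Q\lesssim H^s|\vb|_{\bm H^s(Q)}$. On a block $\mathcal Q$ we therefore have
\[
\|\vb-\vm_{Q_0}\|_{\mathcal Q}^2\lesssim H^{2s}|\vb|_{\bm H^s(\mathcal Q)}^2+\sum_{Q\subset\mathcal Q}|\vm_Q-\vm_{Q_0}|^2.
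\]
Take $\chi\in C_0^\infty(\mathcal Q)$ with $\int\chi=1$, $|\chi|\lesssim\rho^{-3}$ and $|\nabla\chi|\lesssim\rho^{-4}$. Since $\int\chi\vb=-\int\nabla\chi\times\vw$,
\[
\rho^{3/2}|\vm_{Q_0}|\lesssim\|\vb-\vm_{Q_0}\|_{\mathcal Q}+\rho^{-1}\|\vw\|_{\mathcal Q}.
\]
Summing over the blocks and using Lemma~\ref{lem:split}, we obtain
\[
\|\vb\|\lesssim(H^s+\rho^{-1})\|\vu\|_V+|\lambda\vw|.
\]
Testing $P\vu$ with $\overline\vu$ gives $\|\vu\|_V\lesssim\|\curl\vu\|+\|P\vu\|_{V'}$. Moreover, $\curl\vu=\vb+\curl\mathcal GP\vu$. The lemma follows on taking $H^s+\rho^{-1}$ small.
\end{proof}

From now on $H,\rho\eqsim1$. Each unit ball contains $O(1)$ of the points $x_\alpha$, counted with multiplicity, and $\|\lambda\|\lesssim1$.

The next lemma provides the paths along which the penalty will carry the numbers $\lambda_\alpha(\vv)$. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:nets}
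There are constants $c_1>0$ and $n_0\in\mathbb N$ with the following property. If $1\leq\ell\leq c_1\min\{\kappa,\eta^{-1}\}$, then there are sets of sites $\mathcal N_\alpha$, $\alpha\in\mathcal I$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\mathcal N_\alpha$ is connected under adjacency, contains the sites used in $\lambda_\alpha$, and has distance at least $c_1$ from $\mathbb R^3\setminus\D_\kappa$;
\item $\mathcal N_\alpha\cap\mathcal N_{\alpha'}\neq\emptyset$ whenever $|x_\alpha-x_{\alpha'}|\leq\ell$;
\item every site belongs to at most $n_0$ of the sets $\mathcal N_\alpha$.
\end{enumerate}
\end{lemma}

\subsection{Local operators}
For a complex Lipschitz function $\varphi$ on $\mathbb R^3$, multiplication by $e^\varphi$ acts on $V$ and $V'$. It acts on $\mathbb C^{\mathcal I}$ through the values $e^{\varphi(x_\alpha)}$. For an operator $L$ between two of these spaces, set
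\[
|L|_\mu:=\sup\big\{\|e^\varphi Le^{-\varphi}\|:\operatorname{Lip}\varphi\leq\mu\big\},\qquad0\leq\mu\leq1.
\]
This norm is submultiplicative and is unchanged by transposition and conjugation. We call $L$ \emph{local} if $|L|_\mu\lesssim1$ for some $\mu\gtrsim1$. By the product rule, $P$, $P_+$, $M$ and $\lambda$ are local.

\begin{lemma}\label{lem:local}
If $0\leq\mu\leq\mu_0\leq1$ and $\mu_0>0$, then $|L|_\mu\leq\|L\|+2(\mu/\mu_0)|L|_{\mu_0}$. If $L$ is local and $\|L^{-1}\|\lesssim1$, then $L^{-1}$ is local.
\end{lemma}

\begin{proof}
Let $\operatorname{Lip}\varphi\leq\mu$. The function $\zeta\mapsto e^{\zeta\varphi}Le^{-\zeta\varphi}$ is holomorphic and is bounded by $|L|_{\mu_0}$ for $|\zeta|\leq\mu_0/\mu$. The Schwarz lemma gives $\|e^\varphi Le^{-\varphi}-L\|\leq2(\mu/\mu_0)|L|_{\mu_0}$. This proves the first claim. The second follows from a Neumann series when $\mu$ is small.
\end{proof}

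In particular, $\mathcal G$ and $\mathcal K$ are local.

\section{Realization of coarse forms by face penalties}\label{sec:net}
In this section we construct a subspace $W_h\subset V_h$ with the same approximation order as $V_h$. We then show that face penalties can restrict the problem to $W_h$ and add to it any banded symmetric form in $\lambda$.

\subsection{Bodies and gaps}\label{sec:bodies}
Consider the periodic graph with one \emph{main} vertex and $2n_0$ \emph{auxiliary} vertices for each $z\in\mathbb Z^3$. Two distinct vertices belonging to $z$ and $z'$ are \emph{linked} if $|z-z'|_\infty\leq2$. Linked vertices are joined by seven parallel edges. Fix unit vectors $\vn_1,\dots,\vn_7$ such that any six of the matrices $\vn_i\vn_i^T$ are linearly independent; a generic choice has this property.

Embed the graph periodically in $\mathbb R^3$ without crossings, so that the $i$th edge of every link contains a segment parallel to $\vn_i$. Thicken it to a periodic Lipschitz regular neighborhood in which the main vertex of $z$ becomes the ball $B(z,1/4)$. Then dilate by $\eta$. At the midpoint of each distinguished segment, take Cartesian coordinates $(x',x_3)$ with third axis $\vn_i$. We arrange that, for some $r\eqsim\eta$, the thickened graph coincides in $B(0,4r)$ with the cylinder $|x'|<r$, and that these balls are disjoint. The set
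\[
\{|x'|<r,\ |x_3|<t\},\qquad t:=\vartheta r,
\]
is called a \emph{gap}. The constant $\vartheta\in(0,1/4]$ is fixed in Lemma~\ref{lem:gap}. Removing the closed gaps leaves one component for each vertex, which we call a \emph{body}.

A site is \emph{active} if its distance from $\mathbb R^3\setminus\D_\kappa$ is at least $c_1$. We keep the bodies of the active sites and the gaps between two such bodies. The rest of $\mathbb R^3$ is the \emph{exterior}. Bodies, gaps and the exterior are called \emph{pieces}.

Next we assign each element of the mesh to a piece. The \emph{core} of a piece consists of its points at distance greater than $\varepsilon\eta$ from its boundary. Only finitely many local configurations of Lipschitz pieces occur, and the complement of the thickened graph is connected. Hence the following holds for small $\varepsilon$. The cores of bodies and gaps are connected. Two points of the exterior core at distance $O(\eta)$ are joined in that core by a path of diameter $O(\eta)$. Every point is within $O(\varepsilon\eta)$ of a core.

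Put $\eta:=2\hbar/\varepsilon$. An element that meets a core is a \emph{seed} and is assigned to that piece. The remaining elements are treated in order of their distance from the seeds, counted in faces crossed. Each is assigned to the piece of a face neighbor that is closer to the seeds. The elements assigned to a piece form its \emph{class}.

By quasi-uniformity, every element is $O(\varepsilon\eta/\hbar)$ steps from a seed. So each class lies within distance $C\varepsilon\eta$ of its piece, with $C$ independent of $\varepsilon$. Given $\vartheta$, we fix $\varepsilon$ so small that $C\varepsilon\eta+\hbar$ is less than $t/4$, less than $\eta/8$, and less than a quarter of the distance between any two bodies or gaps that do not touch. The elements meeting a connected open set form a face-connected set. We thus obtain the following properties.
\begin{enumerate}[label=(\alph*)]
\item The class of a body or gap is face-connected and has $O(1)$ elements. Two such classes touch only if they belong to a gap and one of its two bodies.
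\item The class of the main body of $z$ covers $B(z,\eta/8)$.
\item The cylinder $\{|x'|<r/2,\ |x_3|<2t\}$ is covered by the classes of the gap and its two bodies. The gap class does not meet $\{|x_3|\geq3t/2\}$. Within $B(0,3r)$, the two body classes lie in $\{x_3>t/2\}$ and $\{x_3<-t/2\}$. In particular, the gap class shares a face with each of these body classes and with the exterior class.
\item Any two elements of the exterior class within $O(\eta)$ of an active site are joined in that class by a chain of $O(1)$ elements.
\end{enumerate}
Since $\eta$ is small compared with $c_1$, all elements within $O(\eta)$ of an active site are straight. From now on, \emph{body} and \emph{gap} refer to the classes.

\begin{lemma}\label{lem:ext}
Let $\mathcal S$ be the union of all bodies, or the union of all bodies and gaps. Let $\vb$ be piecewise constant on $\mathcal S$, with continuous normal component across the faces interior to $\mathcal S$, and supported within $O(\eta)$ of an active site $z$. Then there is $\vv\in V_h$, depending linearly on $\vb$ and supported within $O(\eta)$ of $z$, such that $\curl\vv=\vb$ on $\mathcal S$ and $\|\vv\|_V\lesssim\|\vb\|_{\mathcal S}$.
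\end{lemma}

\begin{proof}
A constant field has zero net flux out of an element. Hence the fluxes of $\vb$ through the boundary faces of $\mathcal S$ sum to zero. By (a), (c) and (d), the elements that receive these fluxes are joined to one common element by chains of length $O(1)$ outside $\mathcal S$. Send each flux along its chain. Every element then has zero net flux. The resulting fluxes define a divergence-free lowest-order Raviart--Thomas field $\tilde\vb$. It equals $\vb$ on $\mathcal S$, is supported in a ball of radius $O(\eta)$, and satisfies $\|\tilde\vb\|_{L^\infty}\lesssim\|\vb\|_{L^\infty}$.

The Bogovski\u\i\ operator for the curl \cite{CM} gives $\vw\in\bm W_0^{1,4}$ on a slightly larger ball with $\curl\vw=\tilde\vb$. By scaling and Sobolev embedding, $\|\vw\|_{L^\infty}\lesssim\eta\|\tilde\vb\|_{L^\infty}$. Let $\vv$ be the lowest-order edge interpolant of $\vw$ of the first type. Stokes' theorem gives $\curl\vv=\tilde\vb$, and $\|\vv\|_{L^\infty}\lesssim\|\vw\|_{L^\infty}$.
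\end{proof}

\subsection{The energy of a gap}
Let $g$ be a gap between bodies $p$ and $p'$. Let $\mathcal F_g$ be the set of faces between two elements of $g\cup p\cup p'$, at least one of which is in $g$. Let $\Sigma_g$ be the space of piecewise constant fields on $g\cup p\cup p'$ that have continuous normal components and take constant values $\vy_p$, $\vy_{p'}$ on the two bodies. Define
\[
\mathcal E_g(\vb,\vb'):=\sum_{F\in\mathcal F_g}h_F\int_F\llbracket\vb\rrbracket\cdot\llbracket\vb'\rrbracket.
\]
Let $\chi(x_3)$ be smooth, zero for $x_3\leq-t/2$ and one for $x_3\geq t/2$, with $|\chi'|\lesssim t^{-1}$. By (c), the Raviart--Thomas interpolant of $\frac12\curl(\chi\,\vd\times x)$ on $g$ extends to a member of $\Sigma_g$ with body values $\bm0$ and $\vd$. So all pairs $(\vy_p,\vy_{p'})$ occur.

By (a) and (c), $\mathcal E_g(\vb,\overline\vb)\eqsim\|\vb\|_g^2$ when $\vy_p=\vy_{p'}=\bm0$. Hence, for given body values, $\mathcal E_g(\vb,\overline\vb)$ has a unique minimizer in $\Sigma_g$. It depends linearly on the body values, with real coefficients. Write $\vb^\circ$ for $\vb$ minus the minimizer with the same body values. Then
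\begin{equation}\label{pyth}
\mathcal E_g(\vb,\vb)=(\vy_p-\vy_{p'})^TG_g(\vy_p-\vy_{p'})+\mathcal E_g(\vb^\circ,\vb^\circ),
\end{equation}
where $G_g$ is a real positive semidefinite $3\times3$ matrix.

\begin{lemma}\label{lem:gap}
The constant $\vartheta$ can be fixed so that the following holds for the seven gaps of every link.
\begin{enumerate}[label=(\roman*)]
\item Every complex symmetric matrix $G$ equals $\sum_gw_gG_g$ with $|w_g|\lesssim\hbar^{-3}|G|$. The $w_g$ are real if $G$ is real.
\item There are real numbers $\theta_g$ with $|\theta_g|\eqsim1$ and $\sum_g\theta_gG_g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vn$ be the axis of the gap $g$. Until $\vartheta$ is fixed, the constants depend only on the shape regularity and quasi-uniformity of the mesh. The set $\mathcal F_g$ has $O(r^2t\hbar^{-3})$ faces.

Let $\vd$ be a unit vector orthogonal to $\vn$. Then $\chi(x_3)\vd$ is divergence-free. Its Raviart--Thomas interpolant defines a member of $\Sigma_g$ with jumps $O(\hbar/t)$. Hence
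\begin{equation}\label{tang}
\vd^TG_g\vd\lesssim\hbar^2r^2t^{-1}.
\end{equation}

Now let $\vb\in\Sigma_g$ be real, equal to $\bm0$ on the lower body and to $\vn$ on the upper one. By (c), it is divergence-free in the cylinder $\mathcal C=\{|x'|<r/2,\ |x_3|<2t\}$. Test it with $\zeta(x'/r)$, where $\zeta\geq0$ is a fixed bump function supported in the disc of radius $1/2$. This gives $r^2\lesssim r^{-1}\int_{\mathcal C}|\vb|$. On almost every line parallel to $\vn$, $|\vb|$ is at most the sum of the jumps crossed. Therefore
\[
r^3\lesssim t\sum_{F\in\mathcal F_g}\int_F|\llbracket\vb\rrbracket|\lesssim t\,(r^2t\hbar^{-2})^{1/2}\,\mathcal E_g(\vb,\vb)^{1/2},
\]
that is,
\begin{equation}\label{norm}
\vn^TG_g\vn\gtrsim\hbar^2r^4t^{-3}.
\end{equation}
By \eqref{tang}, \eqref{norm} and the Cauchy--Schwarz inequality,
\[
G_g/(\vn^TG_g\vn)=\vn\vn^T+O(\vartheta).
\]
Fix $\vartheta$ so small that any six of the seven normalized matrices have determinant $\eqsim1$ in modulus in the six-dimensional space of symmetric matrices. Now $t\eqsim r\eqsim\hbar$, so $\vn^TG_g\vn\eqsim\hbar^3$ by \eqref{norm} and the interpolant constructed before the lemma. Both claims follow from Cramer's rule.
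\end{proof}

\subsection{The constrained space and its elliptic projection}
Let $V_1$ be the space of $\vv\in V_h$ whose curl is constant on every body $p$, with value $\vy_p(\vv)$. By (b), the value on the main body of $z$ is $\vy_z(\vv)$. Each auxiliary body $p$ of the site $z$ defines a \emph{register} $\vy_p(\vv)-\vy_z(\vv)\in\mathbb C^3$. We write $\vq(\vv)$ for the vector of all registers and $\vy(\vv)$ for the vector of all main values. Set
\[
V_2:=\{\vv\in V_1:(\curl\vv)^\circ=\bm0\text{ on every gap}\},\qquad
W_h:=\{\vv\in V_2:\vq(\vv)=\bm0\}.
\]
The space $W_h$ contains all curl-free fields of $V_h$.

Lemma~\ref{lem:ext} yields three bounded linear maps.
\begin{itemize}
\item The projection $\mathcal R_1:V_h\to V_1$ subtracts one field for each body $p$. Its curl equals $\curl\vv$ minus its mean on $p$, and vanishes on the other bodies.
\item The projection $\mathcal R_2:V_1\to V_2$ subtracts one field $\vv_g$ for each gap $g$. Its curl equals $(\curl\vv)^\circ$ on $g$, and vanishes on all bodies and all other gaps.
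\item The lifting $\mathcal X$ maps a vector $\vq$ of register values to a field in $V_2$ with these registers and with zero main values. It is a sum of one field for each register. The curl of that field equals the register on its auxiliary body, vanishes on the other bodies, and is the minimizer on each gap.
\end{itemize}
Then $\mathcal R:=(I-\mathcal X\vq)\mathcal R_2\mathcal R_1$ projects $V_h$ onto $W_h$. Each field subtracted in these three stages is supported in a ball of radius $O(\eta)$, and is bounded by the oscillation of the current curl on such a ball. Consequently, there are concentric balls $B_z\subset B_z^*$ of radius $O(\eta)$ around the active sites such that $\vv-\mathcal R\vv$ is supported in $\bigcup_zB_z$ and
\begin{equation}\label{R}
\|\vv-\mathcal R\vv\|_{B_z}+\|\curl(\vv-\mathcal R\vv)\|_{B_z}\lesssim\inf_{\bm c\in\mathbb C^3}\|\curl\vv-\bm c\|_{B_z^*}\qquad\forall\,\vv\in V_h.
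\end{equation}

Define $\Pi:V\to W_h$ by $b(\vu-\Pi\vu,\vv_h)=0$ for all $\vv_h\in W_h$, and put $\Pp:=I-\Pi$.

\begin{lemma}\label{lem:ritz}
The operator $\Pi$ is local. For $\vu,\vw\in V$ and $\vv_h\in W_h$,
\begin{align}
\|\Pp\vw\|_V&\lesssim\delta\|\vw\|_\reg,\label{approx}\\
|a(\Pp\vu,\vv_h)|&\lesssim\delta\|\Pp\vu\|_V\|\vv_h\|_V.\label{couple}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{pih}, \eqref{R} and the Poincar\'e inequality on the balls $B_z^*$, we have $\|\vw-\mathcal R\pi_h\vw\|_V\lesssim\delta\|\vw\|_\reg$. C\'ea's lemma gives \eqref{approx}.

For \eqref{couple} we use the weighted Helmholtz decomposition, as in \cite{SLW,CGS}. Write $\vv_h=\nabla\phi+\vw$ with $\phi\in H_0^1(\D_\kappa)$, $\dv(M\vw)=0$ and $\|\vw\|_V\lesssim\|\vv_h\|_V$. By \eqref{pih}, $\pi_h\nabla\phi$ is curl-free. It therefore lies in $W_h$, and $\langle M\Pp\vu,\pi_h\nabla\phi\rangle=b(\Pp\vu,\pi_h\nabla\phi)=0$. Since $\vv_h=\pi_h\nabla\phi+\pi_h\vw$, we find
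\[
-\tfrac12a(\Pp\vu,\vv_h)=\langle M\Pp\vu,\pi_h\vw\rangle
=\langle M\Pp\vu,\pi_h\vw-\vw\rangle+b(\Pp\vu,\Pp P_+^{-1}M\vw).
\]
The first term is bounded as claimed by Assumption~\ref{as:coef} and \eqref{pih}. The second is bounded by \eqref{approx} and Lemma~\ref{lem:split}.

It remains to prove locality. Multiplication by $e^{\mathbf i\Im\varphi}$ is bounded on $V$, so let $\varphi$ be real with $\operatorname{Lip}\varphi\leq\mu$. Put $\|\vv\|_\varphi:=\|e^\varphi\vv\|+\|e^\varphi\curl\vv\|\eqsim\|e^\varphi\vv\|_V$. Let $\vv=\Pi\vu$. Define $\vv'\in V_h$ by multiplying each degree of freedom of $\vv$ by the value of $e^{2\varphi}$ at the midpoint of its edge. For an element $K$ and a point $x$ within $O(\eta)$ of it, scaling gives
\[
\hbar^{-1}\|\vv'-e^{2\varphi(x)}\vv\|_K+\|\curl(\vv'-e^{2\varphi(x)}\vv)\|_K\lesssim\mu e^{2\varphi(x)}\|\vv\|_K.
\]
We have $(I-\mathcal R)\vv'=(I-\mathcal R)(\vv'-e^{2\varphi(z)}\vv)$ for every site $z$. So \eqref{R} shows that $\vv'':=\mathcal R\vv'\in W_h$ satisfies
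\[
\|e^{-\varphi}(\vv''-e^{2\varphi}\vv)\|+\|e^{-\varphi}(\curl\vv''-e^{2\varphi}\curl\vv)\|\lesssim\mu\|\vv\|_\varphi.
\]
The pointwise coercivity of $\mathbb A$ and $\mathbb M$ now yields
\[
\|\vv\|_\varphi^2\lesssim|b(\vv,\overline{\vv''})|+\mu\|\vv\|_\varphi^2
=|b(\vu,\overline{\vv''})|+\mu\|\vv\|_\varphi^2
\lesssim\|\vu\|_\varphi\|\vv\|_\varphi+\mu\|\vv\|_\varphi^2.
\]
For small $\mu$ we conclude that $\|\vv\|_\varphi\lesssim\|\vu\|_\varphi$.
\end{proof}

\subsection{Construction of the penalty parameters}
For a symmetric matrix $D$ indexed by $\mathcal I$, set
\[
a_D(\vu,\vv):=a(\vu,\vv)+(\lambda\vv)^TD\,\lambda\vu.
\]

\begin{thm}\label{real}
Let $\ell$ be as in Lemma~\ref{lem:nets}. Let $D$ be symmetric with $\|D\|\leq1$ and $D_{\alpha\alpha'}=0$ for $|x_\alpha-x_{\alpha'}|>\ell$. Suppose that $a_D$ has a solution operator $S_D$ on $W_h$, and let $N\geq\max\{\|S_D\|,h^{-1}\}$. Then there are parameters $\gamma_F$, bounded by a fixed power of $N$, such that $a_\gamma$ has a solution operator $S_\gamma$ on $V_h$ and
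\[
\|S_\gamma-S_D\|_{V'\to V}\leq N^{-1}.
\]
If $D$ is real, so are the $\gamma_F$.
\end{thm}

We first record how a large, possibly indefinite, penalty enforces a constraint.

\begin{lemma}\label{lem:pen}
Let $\mathfrak a$ and $\fp$ be symmetric bilinear forms on a subspace $U\subset V_h$, and let $U_0:=\{\vv\in U:\fp(\vv,\cdot)=0\}$. Suppose that $\mathfrak a$ has a solution operator $S_0$ on $U_0$ and that, for some $R\geq1$,
\[
\|\mathfrak a\|\leq R,\qquad\|S_0\|\leq R,\qquad
\operatorname{dist}(\vv,U_0)\leq R\,\|\fp(\vv,\cdot)\|_{U'}\quad\forall\,\vv\in U.
\]
If $\Gamma\geq4R^4$, then $\mathfrak a+\Gamma\fp$ has a solution operator $S$ on $U$, and $\|S-S_0\|\leq8R^5/\Gamma$.
\end{lemma}

\begin{proof}
Let $U_1$ be the orthogonal complement of $U_0$ in $U$. The form $\fp$ has an inverse of norm at most $R$ on $U_1$. For $\vv\in U_1$, put $\Theta\vv:=\vv-S_0\mathfrak a(\vv,\cdot)$, so that $\|\Theta\|\leq2R^2$. The decomposition $U=U_0\oplus\Theta U_1$ is orthogonal for $\mathfrak a+\Gamma\fp$, and
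\[
(\mathfrak a+\Gamma\fp)(\Theta\vv,\Theta\vw)=\Gamma\fp(\vv,\vw)+\mathfrak a(\Theta\vv,\vw).
\]
The last form has norm at most $2R^3\leq\Gamma/(2R)$. Hence the sum has an inverse $S_1$ on $U_1$ of norm at most $2R/\Gamma$, and $S=S_0+\Theta S_1\Theta^T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Call a quantity \emph{moderate} if it is bounded by a fixed power of $N$. The number of active sites and $\hbar^{-1}$ are moderate.

\smallskip\noindent\textit{Step 1. Storing $\lambda$ in the registers.}
For each $\alpha=(Q,j)$, choose a spanning tree of $\mathcal N_\alpha$ with root $o$, and write $z^-$ for the parent of $z$. By Lemma~\ref{lem:nets}(iii), we can reserve two registers $\vq_{\alpha,z}$ and $\vq'_{\alpha,z}$ at every $z\in\mathcal N_\alpha$. We have $\vm_Q-\vm_{Q_0}=\sum_zc_z\vy_z$ with $\sum_zc_z=0$. Let $C_z$ be the sum of these coefficients over the subtree of $z$. Then $|C_z|\leq1$ and
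\[
\vm_Q-\vm_{Q_0}=\sum_{z\neq o}C_z(\vy_z-\vy_{z^-}).
\]
Let $\mathsf P_j$ be a symmetric permutation matrix with $\mathsf P_j\bm e_1=\bm e_j$. For $0<\tau\leq1$, consider the equations
\begin{equation}\label{regs}
\begin{gathered}
\vq_{\alpha,z}-\sum_{w:\,w^-=z}\big(\vq_{\alpha,w}+\tau C_w\mathsf P_j(\vy_w-\vy_z)\big)=\bm0,\\
\vq'_{\alpha,o}-\vq_{\alpha,o}=\bm0,\qquad\vq'_{\alpha,z}-\vq'_{\alpha,z^-}=\bm0\quad(z\neq o),
\end{gathered}
\end{equation}
together with the vanishing of all unreserved registers. Write this system as $\mathsf L\vq-\tau\mathsf G\vy=\bm0$. In a suitable ordering $\mathsf L$ is unit triangular, and the entries of $\mathsf L^{-1}$ are $0$ or $1$. So $\|\mathsf L^{-1}\|$ and $\|\mathsf G\|$ are moderate. The solution satisfies
\begin{equation}\label{stored}
\bm e_1\cdot\vq'_{\alpha,z}=\tau\lambda_\alpha\qquad\forall\,z\in\mathcal N_\alpha.
\end{equation}

For $|x_\alpha-x_{\alpha'}|\leq\ell$, choose $z=z(\alpha,\alpha')\in\mathcal N_\alpha\cap\mathcal N_{\alpha'}$. Define two symmetric forms on $V_2$ by
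\begin{align*}
\fp_3(\vv,\vv)&:=(\mathsf L\vq-\tau\mathsf G\vy)^T(\mathsf L\vq-\tau\mathsf G\vy),\\
\mathfrak d(\vv,\vv)&:=\tau^{-2}\sum_{\alpha,\alpha'}D_{\alpha\alpha'}(\bm e_1\cdot\vq'_{\alpha,z})(\bm e_1\cdot\vq'_{\alpha',z}).
\end{align*}
The fields of $V_2$ that solve the system form the space $V_3=(I+\tau\mathcal X\mathsf L^{-1}\mathsf G\vy)W_h$. Since $\mathcal X$ does not change the main values, \eqref{stored} shows that $a+\mathfrak d$ on $V_3$ pulls back to $a_D$ on $W_h$, up to a form of norm $\tau$ times a moderate quantity. We can therefore fix $\tau$, with $\tau^{-1}$ moderate, so that $a+\mathfrak d$ has a solution operator on $V_3$ within $1/(4N)$ of $S_D$.

\smallskip\noindent\textit{Step 2. From $V_3$ to $V_2$.}
For $\vv\in V_2$, put $\bm\varrho=\mathsf L\vq-\tau\mathsf G\vy$ and $\vw=\mathcal X\mathsf L^{-1}\bm\varrho$. Then $\vv-\vw\in V_3$, $\fp_3(\vv,\overline\vw)=|\bm\varrho|^2$, and $\|\vw\|_V$ is at most a moderate multiple of $|\bm\varrho|$. So Lemma~\ref{lem:pen} applies with a moderate $R$. For a moderate $\Gamma_3$, the form $a+\mathfrak d+\Gamma_3\fp_3$ has a solution operator on $V_2$ within $2/(4N)$ of $S_D$.

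\smallskip\noindent\textit{Step 3. Representation by gap penalties.}
Expanding the squares shows that $\mathfrak d+\Gamma_3\fp_3$ is a sum of terms $\bm\xi^TG\bm\xi'$. Here $G$ is a moderate multiple of $I$, $\mathsf P_j$ or $\bm e_1\bm e_1^T$, and is thus symmetric. Moreover, $\bm\xi=\sum_pk_p\vy_p$ and $\bm\xi'=\sum_pk'_p\vy_p$, where the scalar coefficients have zero sum and all bodies involved are pairwise linked. For such a term,
\begin{equation}\label{polar}
\bm\xi^TG\bm\xi'=-\frac12\sum_{p,p'}k_pk'_{p'}(\vy_p-\vy_{p'})^TG(\vy_p-\vy_{p'}).
\end{equation}
By \eqref{pyth} and Lemma~\ref{lem:gap}(i), there are moderate numbers $w_g$ such that the face penalty
\[
J_0(\vu,\vv):=\sum_gw_g\mathcal E_g(\curl\vu,\curl\vv)
\]
equals $\mathfrak d+\Gamma_3\fp_3$ on $V_2$. It is defined on all of $V_h$, and its norm there is moderate.

\smallskip\noindent\textit{Step 4. From $V_2$ to $V_1$.}
Let $\fp_2(\vu,\vv):=\sum_g\theta_g\mathcal E_g(\curl\vu,\curl\vv)$. By \eqref{pyth} and Lemma~\ref{lem:gap}(ii),
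\[
\fp_2(\vu,\vv)=\sum_g\theta_g\mathcal E_g\big((\curl\vu)^\circ,(\curl\vv)^\circ\big)\qquad\text{on }V_1.
\]
For $\vv\in V_1$, write $\vv-\mathcal R_2\vv=\sum_g\vv_g$ and put $\vw=\sum_g\operatorname{sign}(\theta_g)\overline{\vv_g}\in V_1$. The supports of the $\vv_g$ have bounded overlap, so
\[
\fp_2(\vv,\vw)\gtrsim\sum_g\|\vv_g\|_V^2\gtrsim\|\vv-\mathcal R_2\vv\|_V\|\vw\|_V.
\]
Thus Lemma~\ref{lem:pen} applies with $U=V_1$ and $U_0=V_2$. For a moderate $\Gamma_2$, the form $a+J_0+\Gamma_2\fp_2$ has a solution operator on $V_1$ within $3/(4N)$ of $S_D$.

\smallskip\noindent\textit{Step 5. From $V_1$ to $V_h$.}
Let $\fp_1$ be the penalty with parameter $1$ on the faces between two elements of the same body, and $0$ elsewhere. By (a), its null space is $V_1$, and
\[
\|\vv-\mathcal R_1\vv\|_V^2\lesssim\fp_1(\vv,\overline\vv)=\fp_1(\vv,\overline{\vv-\mathcal R_1\vv}).
\]
A last application of Lemma~\ref{lem:pen} gives a moderate $\Gamma_1$ such that $a+J_0+\Gamma_2\fp_2+\Gamma_1\fp_1$ has a solution operator on $V_h$ within $1/N$ of $S_D$. This form is $a_\gamma$, with
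\[
\gamma_F=\begin{cases}
\Gamma_1,&F\text{ between two elements of one body},\\
w_g+\Gamma_2\theta_g,&F\in\mathcal F_g,\\
0,&\text{otherwise}.
\end{cases}
\]
All these numbers are real when $D$ is real.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
It remains to find the matrix $D$. Note that $\lambda$, $W_h$ and $\Pi$ do not depend on $\ell$, which is chosen only in Step~5. The proof has six steps.

\smallskip\noindent\textit{Step 1. Extension of the discrete problem to $V$.}
Define the symmetric operator $\Delta:V\to V'$ by
\[
\langle\Delta\vu,\vv\rangle:=-a(\Pi\vu,\Pp\vv)-a(\Pp\vu,\Pi\vv),
\]
and put $\lambda_h:=\lambda\Pi$. For every symmetric $D$, the operator $P_D:=P+\Delta+\lambda_h^TD\lambda_h$ satisfies
\begin{equation}\label{block}
\langle P_D\vu,\vv\rangle=a_D(\Pi\vu,\Pi\vv)+a(\Pp\vu,\Pp\vv).
\end{equation}
It is therefore block diagonal for the splitting $V=W_h\oplus\ker\Pi$. If $P_D$ is invertible, then $a_D$ has the solution operator $S_D=P_D^{-1}\Pi^T$ on $W_h$. By Lemma~\ref{lem:ritz}, $\Delta$ and $\lambda_h$ are local, and
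\begin{equation}\label{Delta}
|\langle\Delta\vu,\vv\rangle|\lesssim\delta\big(\|\Pp\vu\|_V\|\vv\|_V+\|\vu\|_V\|\Pp\vv\|_V\big).
\end{equation}

\smallskip\noindent\textit{Step 2. A local left inverse.}
By Lemma~\ref{lem:split}, $\lambda\mathcal K\vu=\lambda\Pp\mathcal K\vu+\lambda_h\vu-\lambda_h\mathcal GP\vu$. The first term is $O(\delta\|\vu\|_V)$ by \eqref{approx}. For small $\delta$, Lemma~\ref{lem:obs} thus gives
\[
\|\vu\|_V^2\lesssim\|P\vu\|_{V'}^2+|\lambda_h\vu|^2.
\]
Let $P_0:=\curl\curl+I:V\to V'$ and $\mathcal H:=\overline PP_0^{-1}P+\overline{\lambda_h}^{\,T}\lambda_h$. The right-hand side above equals $\langle\mathcal H\vu,\overline\vu\rangle$, so $\|\mathcal H^{-1}\|\lesssim1$. By Lemma~\ref{lem:local}, $P_0^{-1}$ and $\mathcal H^{-1}$ are local. Hence
\[
\mathcal L_1:=\mathcal G+\mathcal K\mathcal H^{-1}\overline PP_0^{-1},\qquad
\mathcal L_2:=\mathcal K\mathcal H^{-1}\overline{\lambda_h}^{\,T},\qquad
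Z:=\mathcal L_2\lambda_h
\]
are local. Lemma~\ref{lem:split} and \eqref{approx} give
\begin{equation}\label{bezout}
\mathcal L_1P+Z=I,\qquad\|\Pp\mathcal L_1\vf\|_V\lesssim\delta\|\vf\|_{\mathrm{div}},\qquad\|\Pp\mathcal L_2\|\lesssim\delta.
\end{equation}
None of these bounds involves $\Cs$.

\smallskip\noindent\textit{Step 3. An exact congruence.}
For a symmetric operator $Y:V\to V'$, define
\[
X(Y):=\tfrac12\mathcal L_1^TY(I+Z),\qquad D(Y):=-\mathcal L_2^TY\mathcal L_2.
\]
By \eqref{bezout}, $P\mathcal L_1^T=(I-Z)^T$. Writing $X=X(Y)$ and $D=D(Y)$, we obtain
\[
PX+X^TP=\tfrac12(I-Z)^TY(I+Z)+\tfrac12(I+Z)^TY(I-Z)=Y-Z^TYZ=Y+\lambda_h^TD\lambda_h.
\]
Consequently,
\begin{equation}\label{congr}
P_D=(I+X)^TP(I+X)
\end{equation}
holds if and only if
\begin{equation}\label{fix}
Y=\Delta-X(Y)^TPX(Y).
\end{equation}

By locality, there are constants $\mu_0>0$ and $C_*$ such that
\[
|X(Y)^TPX(Y')|_\mu\leq C_*|Y|_\mu|Y'|_\mu\qquad\text{for }0\leq\mu\leq\mu_0.
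\]
By \eqref{Delta} and Lemma~\ref{lem:local}, $|\Delta|_\mu\lesssim\delta+\mu$ for small $\mu$. Fix $\mu>0$ so small that $|\Delta|_\mu\leq1/(8C_*)$ for all small $\delta$. The right-hand side of \eqref{fix} is then a contraction of the set of symmetric $Y$ with $|Y|_\mu\leq1/(4C_*)$. Let $Y$ be its fixed point.

Taking unweighted norms in \eqref{fix} gives $\|Y\|\leq\|\Delta\|+\|Y\|/4$. Hence $\|X\|\lesssim\|Y\|\lesssim\delta$ and $\|Y-\Delta\|\lesssim\delta^2$. With \eqref{Delta}, this yields
\begin{equation}\label{Y}
|\langle Y\vu,\vv\rangle|\lesssim\delta\big(\|\Pp\vu\|_V\|\vv\|_V+\|\vu\|_V\|\Pp\vv\|_V\big)+\delta^2\|\vu\|_V\|\vv\|_V.
\end{equation}
By \eqref{Y} and \eqref{bezout}, $\|D\|\lesssim\delta^2$. Also $|D|_\mu\lesssim1$, and the weight $\varphi(x)=\mu|x-x_{\alpha'}|$ gives $|D_{\alpha\alpha'}|\lesssim e^{-\mu|x_\alpha-x_{\alpha'}|}$. The geometric mean of these two bounds is
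\begin{equation}\label{decay}
|D_{\alpha\alpha'}|\lesssim\delta e^{-\mu|x_\alpha-x_{\alpha'}|/2}.
\end{equation}

\smallskip\noindent\textit{Step 4. Estimates for the corrected problem.}
Since $\|X\|\lesssim\delta$, \eqref{congr} shows that $P_D$ is invertible. By Step~1,
\begin{equation}\label{SD}
S_D=(I+X)^{-1}P^{-1}(I+X)^{-T}\Pi^T,\qquad\|S_D\|\lesssim\Cs.
\end{equation}
Let $\vu=P^{-1}\vf$ and $\vu_h=S_D\vf$. Take $\bm\psi\in V'$ of norm one, and put $\vw=P^{-1}\bm\psi$ and $\vw'=(I+X)^{-1}\vw$. By \eqref{SD} and the symmetry of $P$,
\begin{equation}\label{dual}
\langle\bm\psi,(I+X)\vu_h-\vu\rangle=\langle\vf,\Pi\vw'-\vw\rangle=-\langle\vf,\Pp\vw'\rangle-\langle\vf,X\vw'\rangle.
\end{equation}
We have $\|\vw'\|_V\lesssim\Cs$ and $\vw'=\mathcal G\bm\psi+\mathcal K\vw-X\vw'$. So \eqref{approx} and \eqref{bezout} give
\[
\|\Pp\vw'\|_V+\|\Pp Z\vw'\|_V\lesssim1+\delta\Cs.
\]
The two terms in \eqref{dual} can be written as
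\[
\langle\vf,\Pp\vw'\rangle=b(\Pp P_+^{-1}\vf,\Pp\vw'),\qquad
\langle\vf,X\vw'\rangle=\tfrac12\langle Y(I+Z)\vw',\mathcal L_1\vf\rangle.
\]
Both are $O\big(\delta(1+\delta\Cs)\|\vf\|_{\mathrm{div}}\big)$. For the first this follows from Lemma~\ref{lem:split} and \eqref{approx}, and for the second from \eqref{Y} and \eqref{bezout}. We take the supremum over $\bm\psi$ and use $\|X\vu_h\|_V\lesssim\delta\|\vu\|_V+\delta\|\vu-\vu_h\|_V$. For small $\delta$, this gives
\begin{equation}\label{errD}
\|\vu-S_D\vf\|_V\lesssim\delta\|\vu\|_V+(\delta+\delta^2\Cs)\|\vf\|_{\mathrm{div}}.
\end{equation}

\smallskip\noindent\textit{Step 5. Truncation of $D$.}
Set $\ell:=8\mu^{-1}\log\Cs\geq1$. Since $\eta\eqsim\kappa h$, condition \eqref{cond} with a small $c_0$ gives $\ell\leq c_1\min\{\kappa,\eta^{-1}\}$. Let $D'$ be obtained from $D$ by setting the entries with $|x_\alpha-x_{\alpha'}|>\ell$ to zero. The points $x_\alpha$ have bounded density, so \eqref{decay} and the Schur test yield
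\[
\|D-D'\|\lesssim\delta e^{-\mu\ell/4}=\delta\Cs^{-2}.
\]
In particular, $\|D'\|\leq1$. By \eqref{SD} and a Neumann series, $S_{D'}$ exists and $\|S_{D'}-S_D\|\lesssim\delta$.

\smallskip\noindent\textit{Step 6. Conclusion.}
Apply Theorem~\ref{real} to $D'$ with $N=\Cs/h$. This is admissible because $h$ is small. Since $N^{-1}\leq h\leq\delta$, we obtain parameters with $|\gamma_F|\leq(\Cs/h)^A$ and $\|S_\gamma-S_D\|\lesssim\delta$. Now \eqref{SD} gives \eqref{infsup}, and \eqref{errD} holds with $S_\gamma$ in place of $S_D$. In the original variables this is \eqref{err}. If $\mathbb A$ and $\mathbb M$ are real, then all operators above are real, and so are $D'$ and the $\gamma_F$. This proves Theorem~\ref{main}.\qed

\begin{remark}
Steps 1--4 need only that $\kappa h$ and $\kappa^{-1}$ are small. The logarithm in \eqref{cond} comes from storing $D'$ in the faces. This matrix has $O(\ell^3)$ entries per cubic wavelength, and there are $\eqsim(\kappa h)^{-3}$ faces in that volume.
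\end{remark}

\section{The CIP-FEM for the Helmholtz equation}\label{sec:helm}
In the original variables, let $V=H_0^1(\D)$, $\en{v}^2=\|\nabla v\|^2+\kappa^2\|v\|^2$ and
\[
a(u,v)=(\mathbb A\nabla u,\nabla v)-\kappa^2(mu,v),\qquad
J(u,v)=\sum_F\gamma_Fh_F\int_F\llbracket\partial_\nu u\rrbracket\,\llbracket\partial_\nu\overline v\rrbracket,
\]
where $\llbracket\partial_\nu u\rrbracket$ is the jump of the normal derivative. We assume that $\mathbb A$ is bounded and symmetric with uniformly positive definite real part. We also assume that $m\in L^\infty(\D)$, that $\Re(\psi m)\gtrsim1$ for a fixed Lipschitz function $\psi$, and that
\[
\kappa^{-s}\|\nabla w\|_{\bm H^s(\D)}\lesssim\|\nabla w\|+\kappa^{-1}\|\dv(\mathbb A\nabla w)\|\qquad\forall\,w\in V.
\]
Let $V_h$ be the linear Lagrange space on a mesh as in Assumption~\ref{as:mesh}. In place of \eqref{pih} we use the standard bounds $\|w-\pi_hw\|\lesssim h\|\nabla w\|$ and $\|\nabla(w-\pi_hw)\|\lesssim h^s\|\nabla w\|_{\bm H^s(\D)}$.

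\begin{thm}\label{helm}
In this setting, Theorem~\ref{main} holds for all $f\in L^2(\D)$, with $\|f\|$ in place of $\|\vf\|_{\mathrm{div}}$.
\end{thm}

\begin{proof}
We scale as before and replace $\curl$ by $\nabla$ throughout. Four changes are needed.

(i) Take $P_+=-\dv\mathbb A\nabla+1$ and $M=(1+m)/2$, so that $P=P_+-2M$ again. Lemma~\ref{lem:split} holds with $\|f\|$ in place of $\|\vf\|_{\mathrm{div}}$. In Lemma~\ref{lem:obs}, test $Pu$ with $\psi\overline u$. For \eqref{couple}, use $\langle M\Pp u,v_h\rangle=b(\Pp u,\Pp P_+^{-1}Mv_h)$.

(ii) A function $v\in V_1$ is affine on each body. We take this affine function as the body value $y_p$, so the registers are affine functions too. At the site $z$ they are measured by $|\nabla y|+\eta^{-1}|y(z)|$. The space $\Sigma_g$ consists of the restrictions of functions in $V_1$ to $g\cup p\cup p'$. Lemma~\ref{lem:ext} is replaced by extension with zero nodal values. The map $\mathcal R_1$ subtracts the extension of $v$ minus its best affine approximation on each body. The bound \eqref{R} follows from the Poincar\'e inequality.

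(iii) Symmetric forms on affine functions make up a space of dimension ten, so we use eleven edges per link. Choose the centers $x_g$ of their gaps so that no ten lie on a quadric. Then any ten of the forms $y\mapsto y(x_g)^2$ are linearly independent. Take $t=r/4$, and let $r/\eta$ be the small constant in place of $\vartheta$. If $y(x_g)=0$, the nodal interpolant of $\chi(x_3)y$, with $|\chi''|\lesssim t^{-2}$, has gradient jumps $O(\hbar|\nabla y|/r)$. Hence $G_g(y,y)\lesssim\hbar^2r|\nabla y|^2$. If $v\in\Sigma_g$ has body values $0$ and $1$, integration along lines parallel to the axis gives
\[
r^2\lesssim\int_{\mathcal C}|\nabla v|\lesssim r\sum_{F\in\mathcal F_g}\int_F|\llbracket\partial_\nu v\rrbracket|\lesssim r(r^3\hbar^{-2})^{1/2}\mathcal E_g(v,\overline v)^{1/2}.
\]
Hence $G_g(1,1)\gtrsim\hbar^2/r$. In the coordinates $(y(x_g),\eta\nabla y)$, the form $G_g/G_g(1,1)$ is therefore $y(x_g)^2+O(r/\eta)$. Lemma~\ref{lem:gap} follows as before.

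(iv) Impose \eqref{regs} on the gradients of the registers and main values. For each register $q$ at the site $z$, add the equation $\eta^{-1}q(z)=0$. The identity \eqref{polar} holds for every symmetric form $G$ on affine functions.

The remaining arguments of Sections~\ref{sec:coarse}--\ref{sec:proof} are unchanged.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:nets}}\label{app}
We first work in a cube. Let $n,m\geq1$ be integers. We claim that there are compact connected sets $\Lambda_i\subset[0,n]^3$, $i\in\{0,\dots,n-1\}^3$, with three properties: $\Lambda_i$ contains $i+[0,1]^3$; $\Lambda_i$ meets $\Lambda_j$ if $|i-j|_\infty\leq m$; and each ball of radius $1/m$ meets $O(1)$ of the sets.

Write $\langle k\rangle$ for the fractional part of $k/m$. Given $i$ and $l\in\{1,2,3\}$, let $k_l$ range over the integers in $[0,n-1]$ with $|k_l-i_l|\leq m$. Let $I_l$ be the union of the intervals $[k_l,k_l+1]$. Define $\Lambda_i$ as the union of $i+[0,1]^3$ and the following sets:
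\begin{enumerate}[label=(\arabic*)]
\item the squares $[i_1,i_1+1]\times[i_2,i_2+1]\times\{k_3+\langle i_3\rangle\}$;
\item the segment $\{i_1+\langle i_3\rangle\}\times\{i_2\}\times I_3$;
\item the segments $\{k_1+\langle i_1\rangle\}\times\{k_2+\langle i_2\rangle\}\times[i_3,i_3+1]$;
\item the segments $I_1\times\{k_2+\langle i_2\rangle\}$ and $\{k_1+\langle i_1\rangle\}\times I_2$ in the plane $x_3=i_3+\langle i_1+i_2\rangle$.
\end{enumerate}
The segment (2) joins the squares (1) to the unit cube. The grid (4) joins the segments (3) to the unit cube. So $\Lambda_i$ is connected. If $|i-j|_\infty\leq m$, then the point
\[
(i_1+\langle j_1\rangle,\ i_2+\langle j_2\rangle,\ j_3+\langle i_3\rangle)
\]
lies on a square (1) of $\Lambda_i$ and on a segment (3) of $\Lambda_j$.

Suppose that a given ball of radius $1/m$ meets $\Lambda_i$. Then $i$ lies within $O(m)$ of its center. If the ball meets (1) or (2), there are $O(1)$ possibilities for $i_1$, $i_2$ and $i_3\bmod m$. If it meets (3) or (4), there are $O(1)$ possibilities for $i_3$, and for two of the three residues $i_1$, $i_2$, $i_1+i_2$ modulo $m$. In every case $O(1)$ indices $i$ remain. This proves the claim.

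We now transfer the construction to $\D_\kappa$. The points $x_\alpha$ have distance $\gtrsim1$ from $\partial\D_\kappa$. If $|x_\alpha-x_{\alpha'}|\leq\ell\leq r_0\kappa/2$, then some $O_\nu$ contains balls of radius $\gtrsim1$ around both points. Their preimages under $\Psi_\nu$ therefore lie in $[c,\kappa-c]^3$ for a fixed $c>0$, and are at distance $O(\ell)$ from each other. Identify this cube with $[0,n]^3$ by a similarity of ratio $\eqsim1$. Choose $m\eqsim\ell$ so large that the unit cubes containing the two preimages always have indices with $|i-j|_\infty\leq m$.

For each $\alpha$, take every chart for which $x_\alpha$ has a preimage in this cube, together with a unit cube $i+[0,1]^3$ containing that preimage. Let $N_\alpha$ be the union of the corresponding sets $\Psi_\nu(\Lambda_i)$. Add to it the image of the block of $\alpha$ with a margin of width $H/4$ removed. All these sets are connected and contain $x_\alpha$, so $N_\alpha$ is connected. It contains the sites used in $\lambda_\alpha$, and it has distance $\gtrsim1$ from $\mathbb R^3\setminus\D_\kappa$. By construction, $N_\alpha$ meets $N_{\alpha'}$ whenever $|x_\alpha-x_{\alpha'}|\leq\ell$. Since the $x_\alpha$ have bounded density, a cube of side $\eta\leq1/\ell$ meets $O(1)$ of the sets $N_\alpha$.

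Finally, let $\mathcal N_\alpha$ consist of the sites $z$ for which $z+[-\eta/2,\eta/2]^3$ meets $N_\alpha$. These sets have properties (i)--(iii) when $c_1$ is small.\qed

\end{document}
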